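# Separable Cost Sharing by Raising Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strategy profile of a cost sharing game is *enforceable* if some separable protocol makes it a pure Nash equilibrium. The main result of Harks, Hoefer, Huber and Surek (arXiv:1802.10351) converts any profile, in polynomial time, into an enforceable profile of no greater cost. It is stated for matroid games, for connection games on $n$-series-parallel graphs, and for single-source connection games.

We give short proofs of the first two reductions at full strength. Matroids need one pass over the resources, and $n$-series-parallel graphs need one minimum cut. The second proof covers all subadditive costs, which settles a running-time question left open in that paper.

For single-source games, a four-vertex example shows that the original algorithm can return a profile that is not enforceable. Here we fall short of the claimed polynomial running time. We prove the exact reduction in quasi-polynomial time and, for undirected graphs, a polynomial-time reduction that loses a factor $1+\varepsilon$.

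## 1 Introduction

When selfish players build an infrastructure together, the rule for dividing its cost decides which solutions are stable. A separable protocol divides the cost of each resource among its users, looking only at who those users are. A designer who has computed a cheap solution would like a protocol under which nobody leaves it. Such a protocol need not exist, so the solution may have to be changed first.

Harks, Hoefer, Huber and Surek [10] asked when this change can be made efficiently and at no extra cost. Whenever it can, every $\alpha$-approximation algorithm yields a protocol with price of stability at most $\alpha$.

Their algorithms move players repeatedly until all resources can be paid for. We work with prices instead. At the start, each player gets the resources of her given strategy for free and faces her stand-alone cost everywhere else. Prices then rise, and each player ends up with a cheapest strategy. The cost guarantee follows because each resource adds at most its original cost to the players' total bill.

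### 1.1 Our Results

Statement numbers in [10] refer to its arXiv version of February 2018. We have not compared the conference and journal texts.

**Matroids.** Section 3 proves the reduction for player-specific matroids with subadditive costs and delays [10, Theorem 5]. Each of the $m$ resources is handled once, compared with up to $nm\cdot\mathrm{rk}$ iterations in [10]. The proof needs neither a characterization of enforceable profiles nor a termination argument.

**Series-Parallel Graphs.** Section 4 proves all three statements of [10, Theorem 12], whose proof is the longest in that paper. That proof solves a linear program, reroutes players in phases along smallest tight alternatives, and uses exchange sequences to show that these alternatives continue to exist. We replace all of this by a minimum cut and two short inductions. We also obtain polynomial time for subadditive costs, which [10, Remark 13] leaves open even for discrete-concave costs.

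**Single-Source Games.** Theorem 7 of [10] asserts that Algorithm 2 of that paper returns an enforceable profile. Section 5 refutes this assertion and gives a different reduction, which is also valid for directed graphs and group connections. It runs in quasi-polynomial time. That section is a partial repair rather than a simplification: we do not know whether an exact polynomial-time reduction exists.

### 1.2 Related Work

Separable protocols for network design were studied by Chen, Roughgarden and Valiant [6]. The protocol in Lemma 1, which charges a newcomer the whole cost of a resource, is the standard one [6, 8, 11].

Our matroid algorithm compares the cost of a resource with what its users would pay to keep it. This test comes from Harks and von Falkenhausen [9]; see also Harks and Peis [12]. Valuing alternatives at stand-alone cost comes from [10]. A single pass suffices because matroid elements are substitutes, a property familiar from ascending auctions [2, 13].

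Our flow network expresses the linear program of [10, 11] on series-parallel graphs, and the exchange sequences of [10] play the role of its augmenting paths. In Section 5, the bottom-up payments are due to Anshelevich, Dasgupta, Tardos and Wexler [1]. Attaching players to a part that is already paid for is the idea of Prim-Sharing [6].

## 2 Protocols and Prices

There is a set $N$ of $n$ players and a set $E$ of $m$ resources. Player $i$ chooses a strategy $S_i\in\mathcal S_i\subseteq 2^E$, and $N_e(S)$ denotes the set of users of $e$ in the profile $S$.

Resource $e$ has a cost function $c_e:2^N\to\mathbb R_{\ge0}$, given by a value oracle. Write $c_{i,e}=c_e(\{i\})$. Costs are *subadditive*: $c_e$ is monotone, $c_e(\emptyset)=0$, and $c_e(U+i)\le c_e(U)+c_{i,e}$. Fixed costs and discrete-concave costs are special cases. Player $i$ also incurs a delay $d_{i,e}\ge0$ on each resource she uses. We write $d_i(Q)=\sum_{e\in Q}d_{i,e}$, and likewise for other vectors. The cost of a profile is
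$$C(S)=\sum_{e} c_e(N_e(S))+\sum_i d_i(S_i).$$

A *separable protocol* specifies, for every $e$ and every user set $U$, a division of $c_e(U)$ into nonnegative shares for the members of $U$. Each player minimizes the sum of her shares and delays. A profile is *enforceable* if it is a pure Nash equilibrium under some such protocol.

*Prices* are numbers $x_{i,e}\in[0,c_{i,e}]$, and a price is *full* if it equals $c_{i,e}$. Put
$$\ell_i(x)=\min_{Q\in\mathcal S_i}(x_i+d_i)(Q),\qquad \Phi(x)=\sum_i\ell_i(x).$$
A strategy attaining $\ell_i(x)$ is called *cheapest*.

**Lemma 1.** *Suppose that prices $x$ and a profile $S'$ satisfy:*

*(a) every $S'_i$ is cheapest;*

*(b) $\sum_{i\in N_e(S')}x_{i,e}\ge c_e(N_e(S'))$ for every $e$.*

*Then $C(S')\le\Phi(x)$, and $S'$ is enforced by a protocol computable in polynomial time from $x$ and $S'$.*

*Condition (b) holds for $e$ if, for some $U\subseteq N$, the prices of $e$ are full outside $U$ and $\sum_{i\in U\cap N_e(S')}x_{i,e}\ge c_e(U)$. In particular, it holds if all prices of $e$ are full.*

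*Proof.* Summing (b) and adding the delays gives $C(S')\le\Phi(x)$.

For the user set $M=N_e(S')$, obtain shares by scaling the prices down until they sum to $c_e(M)$. For any other nonempty user set, charge everything to its first member outside $M$, or to its first member if there is none outside $M$. A player $i$ who deviates from $S'$ keeps her share on the resources she retains. She saves at most $x_{i,e}+d_{i,e}$ on each resource she drops. She pays at least $c_{i,e}+d_{i,e}\ge x_{i,e}+d_{i,e}$ on each resource she adds. By (a), she does not gain.

The last assertion follows from $c_e(M)\le c_e(U)+\sum_{i\in M\setminus U}c_{i,e}$. ∎

Given an input profile $S$, put $U_e=N_e(S)$ and $\kappa_e=c_e(U_e)$. The *initial price* $x^0_{i,e}$ is $0$ if $e\in S_i$ and full otherwise. Since $\ell_i(x^0)\le d_i(S_i)$,
$$\Phi(x^0)+\sum_e\kappa_e\le C(S).\tag{1}$$
It therefore suffices to reach (a) and (b) while raising $\Phi$ by at most $\sum_e\kappa_e$.

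## 3 Matroid Games

In this section, the strategies of each player are the bases of her own matroid, given by an independence oracle. We use one standard fact.

**Lemma 2.** *Let $B$ be a minimum-weight base. After the weight of one element $e$ is raised, some minimum-weight base contains $B-e$.*

*Proof.* Choose a new optimum $B^*$ with $|B\cap B^*|$ largest. Suppose that $g\in B\setminus B^*$ and $g\ne e$. By symmetric exchange [4], there is $h\in B^*\setminus B$ such that $B-g+h$ and $B^*-h+g$ are both bases. The first shows that $g$ weighed no more than $h$ before the raise, and hence also after it. So the second is a new optimum closer to $B$, a contradiction. ∎

> **Algorithm 1.** Start with $x=x^0$ and a cheapest base $B'_i$ for each player. For each resource $e$ in turn:
>
> 1. For $i\in U_e$, let $\delta_i$ be the amount by which $\ell_i$ would rise if $x_{i,e}$ were made full.
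> 2. If $\sum_{i\in U_e}\delta_i\ge\kappa_e$, choose prices $x_{i,e}\in[0,\delta_i]$ for $i\in U_e$ that sum to $\kappa_e$.
> 3. Otherwise, make all prices of $e$ full, and replace each $B'_i$ by a cheapest base containing $B'_i-e$.

**Theorem 3.** *For every profile $B$ of a matroid game with subadditive costs and delays, Algorithm 1 computes an enforceable profile $B'$ with $C(B')\le C(B)$. It takes $m$ iterations and polynomial time.*

*Proof.* Raising $x_{i,e}$ from $0$ to $t\le c_{i,e}$ adds $t$ to the bases containing $e$ and nothing to the others. It therefore raises $\ell_i$ by $\min\{t,\delta_i\}$. So in either case the iteration for $e$ raises $\Phi$ by at most $\kappa_e$, and (1) gives $\Phi(x)\le C(B)$ at the end.

In Step 2, $\ell_i$ rises by exactly $x_{i,e}$ for each $i\in U_e$. Hence $B'_i$ stays cheapest, and it contains $e$ if $x_{i,e}>0$. No later iteration removes $e$ from $B'_i$, so at the end $e$ satisfies (b) with $U=U_e$. In Step 3, the required bases exist by Lemma 2, and $e$ satisfies (b) because its prices are full. Lemma 1 now applies.

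Each iteration needs only the greedy algorithm and at most one exchange per player. ∎

## 4 Connection Games on Series-Parallel Graphs

Now $E$ is the edge set of an undirected graph $G$, and player $i$ chooses a simple $s_i$–$t_i$ path. Players with $s_i=t_i$ can be ignored. Let $G_i$ be the union of the paths available to $i$, and delete the edges that lie in no $G_i$. The instance is *$n$-series-parallel* if each $G_i$ can be grown from a single edge $s_it_i$ by subdividing and doubling edges.

**Theorem 4.** *On $n$-series-parallel instances with subadditive costs and delays:*

1. *From any profile $P$, an enforceable profile $P'$ with $C(P')\le C(P)$ and a protocol enforcing it can be computed in polynomial time.*
2. *Every optimal profile is enforceable.*
3. *For fixed costs and no delays, an optimal Steiner forest can be computed in polynomial time.*

We use the usual decomposition tree of $G_i$, which series and parallel reductions produce in polynomial time (see [7]). Its nodes are two-terminal subgraphs, which we call *pieces*. The root is $G_i$, the leaves are the edges, and every inner piece is the series or parallel composition of its two children. A simple $s_i$–$t_i$ path that uses an edge of a piece crosses that piece from one terminal to the other. In particular, it cannot use both children of a parallel piece.

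Given prices, the *length* of a piece of $G_i$ is the distance between its terminals inside the piece, under the weights $x_i+d_i$. Lengths add in series, and in parallel we take the minimum. Let $\alpha(H)$ and $\beta(H)$ be the lengths of $H$ under initial and full prices, respectively.

> **Algorithm 2.**
>
> 1. Take the decomposition trees of all players, directed away from their roots, and identify leaves that represent the same edge. Add a source with an arc to each root, and a sink with an arc from each leaf.
> 2. In each player's tree, give the arc entering a piece $H$ capacity $\beta(H)-\alpha(H)$; this includes the arc entering the root. Give the arc from leaf $e$ to the sink capacity $\kappa_e$.
> 3. Compute a maximum flow $f$ and the source side $Z$ of a minimum cut. Let $X$ be the set of edges whose leaves lie outside $Z$.
> 4. Let $P'_i$ be a cheapest path for the prices that are full on $X$ and initial elsewhere.

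Let $f_{i,e}$ be the flow that reaches leaf $e$ through the tree of player $i$. It is at most $c_{i,e}$, and it is zero unless $e\in P_i$. The arc entering a piece $H$ of $G_i$ carries $f_i(H)=\sum_{e\in H}f_{i,e}$.

Define the final prices $x$ to be full on $X$ and equal to $x^0+f$ elsewhere. Let $\lambda$ denote lengths under $x$, and let $\gamma$ denote lengths under the prices of Step 4.

**Lemma 5.** *Let $H$ be a piece of $G_i$.*

*(i) $\lambda(H)\ge\alpha(H)+f_i(H)$.*

*(ii) If the arc entering $H$ starts in $Z$, then $\gamma(H)\le\alpha(H)+f_i(H\cap X)$.*

*Proof.* We prove both parts by induction on $H$.

(i) For an edge, the claim follows from $x\ge x^0+f$. In series, add the inequalities of the children. In parallel, let $H_1,H_2$ be the children, where $P_i$ uses no edge of $H_2$. Then $f_i(H_1)=f_i(H)$, and all of player $i$'s prices in $H_2$ are full. Hence
$$\lambda(H_1)\ge\alpha(H_1)+f_i(H_1)\ge\alpha(H)+f_i(H),\qquad \lambda(H_2)=\beta(H_2)\ge\beta(H)\ge\alpha(H)+f_i(H).$$
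The last inequality is the capacity constraint.

(ii) Arcs leaving $Z$ are saturated, and arcs entering $Z$ carry no flow. So if $H\notin Z$, its entering arc is saturated and all of that flow goes to leaves in $X$. This gives $\gamma(H)\le\beta(H)=\alpha(H)+f_i(H\cap X)$.

Now let $H\in Z$. If $H$ is an edge, then $\gamma(H)=\alpha(H)$. Otherwise the claim holds for both children. In series, add their inequalities. In parallel, use the child with the smaller value of $\alpha$. ∎

*Proof of Theorem 4.* (1) Lemma 5 with $H=G_i$ gives
$$\alpha(G_i)+f_i(E)\le\ell_i(x)\le(x_i+d_i)(P'_i)=\gamma(G_i)+f_i(P'_i\setminus X)\le\alpha(G_i)+f_i(X)+f_i(P'_i\setminus X).$$
The right end is at most the left end, so equality holds throughout. Thus $P'_i$ is cheapest under $x$, and it contains every $e\notin X$ with $f_{i,e}>0$.

For $e\notin X$, the arc to the sink is saturated, so $\sum_{i\in U_e}f_{i,e}=\kappa_e$ and (b) holds with $U=U_e$. For $e\in X$, all prices are full. By Lemma 1, $P'$ is enforceable, and by (1)
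$$C(P')\le\Phi(x)=\Phi(x^0)+\sum_i f_i(E)\le\Phi(x^0)+\sum_e\kappa_e\le C(P).\tag{2}$$
The network has $O(nm)$ arcs, so the running time is polynomial.

(2) If $P$ is optimal, then (2) holds with equality. So every arc into the sink is saturated, and every $P_i$ is cheapest under $x^0$. The algorithm may then choose the cut with $X=\emptyset$ and return $P$ itself.

(3) Take a block of $G$, and an $s_i$–$t_i$ path that uses one of its edges. The path crosses the block between two distinct vertices $u$ and $v$. Every edge of the block lies on some $u$–$v$ path inside the block, so the whole block belongs to $G_i$. Hence every block, and therefore $G$, has treewidth at most $2$. As in [10], we conclude with the theorem of Bateni, Hajiaghayi and Marx [14] that Steiner forest is solvable in polynomial time on such graphs. ∎

## 5 Single-Source Connection Games

In this section, costs $c_e$ are fixed, there are no delays, and player $i$ chooses a path from $t_i$ to a common vertex $s$ of $G=(V,E)$.

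**Proposition 6.** *Algorithm 2 of [10] can return a profile that is not enforceable.*

*Proof.* Take the undirected graph with the following edges.

| edge | $t_2t_1$ | $t_1s$ | $t_1w$ | $t_2w$ | $ws$ |
|---|---|---|---|---|---|
| cost | 4 | 6 | 2 | 3 | 2 |

The input is $P_1=(t_1,s)$ and $P_2=(t_2,t_1,s)$. The algorithm's auxiliary edges $t_2t_1$, $t_1s$ and $t_2s$ cost $4$, $4$ and $5$. It first lets player 2 pay $4$ for $t_2t_1$. For the edge $t_1s$, the two players then offer $4$ and $5-4=1$, which is less than $6$. The highest deviation vertex is $t_1$, so the output is $P'_1=(t_1,w,s)$ and $P'_2=(t_2,t_1,w,s)$.

Under any separable protocol, player 2 pays $4$ for $t_2t_1$, since she is its only user. If she switches to $(t_2,w,s)$, she pays $3$ for $t_2w$. Her share of $ws$ stays the same, because its user set does not change. So she gains at least $1$. ∎

The proof in [10] overlooks deviations that end in the interior of an auxiliary edge. We prove the following replacement.

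**Theorem 7.** *Let $P$ be a profile of a single-source connection game.*

1. *In directed or undirected graphs, an enforceable profile of cost at most $C(P)$ can be computed in time $(n|V|)^{O(\log n)}$ times a polynomial in the input size.*
2. *In undirected graphs, for every fixed $\varepsilon>0$, an enforceable profile of cost at most $(1+\varepsilon)C(P)$ can be computed in polynomial time.*

Part 1 covers directed group connection games: give each player a new terminal with arcs of cost $0$ to her group. Part 2, combined with the $(\ln 4+\varepsilon)$-approximation for Steiner tree [5], recovers the price of stability of $1.39$ claimed in [10].

For $R\subseteq V$, an *$R$-forest* is a forest directed towards its roots, whose nodes and arcs are copies of vertices and edges of $G$ with the same incidences. Repeated copies are allowed, and the cost $c(F)$ counts each of them. The roots are copies of exactly the vertices in $R$. Each terminal sits on a copy of its vertex, and every non-root leaf carries a terminal.

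For a non-root node $v$, let $A(v)$ consist of $R$ and the vertices of the proper ancestors of $v$. A *frontier below $v$* is a set $W$ obtained from $\{v\}$ by repeatedly replacing a node that carries no terminal by its children. Let $D(v,W)$ be the set of arcs on the paths from $W$ to the parent of $v$. The forest is *locally optimal* if, with distances taken in $G$,
$$c(D(v,W))\le\sum_{w\in W}\operatorname{dist}(w,A(v))\qquad\text{for all such }v,W.\tag{3}$$

A violated pair can be found in polynomial time. For fixed $v$, compute bottom-up
$$g(u)=\min\Big\{\operatorname{dist}(u,A(v)),\ \sum_{u'\text{ child of }u}\big(g(u')-c_{u'u}\big)\Big\},$$
omitting the second term if $u$ carries a terminal. Then (3) fails for some $W$ exactly when $g(v)$ is less than the cost of the arc leaving $v$.

**Lemma 8.** *A locally optimal $\{s\}$-forest $F$ for $t_1,\dots,t_n$ yields, in polynomial time, an enforceable profile of cost at most $c(F)$.*

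*Proof.* We assign payments to the arcs bottom-up, keeping the following invariant: between a node $w$ and a later node $u$ of her route, a player pays at most $\operatorname{dist}(w,u)$. For the arc leaving $v$, raise the payments of its users one after another, as far as the invariant permits, until the arc is paid.

Suppose this fails. Nothing has been paid above this arc yet. So every user $i$ has a node $w_i$ on her route, at or below $v$, from which on she pays at least $\operatorname{dist}(w_i,A(v))$. The highest of these nodes form a frontier $W$. They belong to distinct players, so $\sum_{w\in W}\operatorname{dist}(w,A(v))$ is at most the total paid on $D(v,W)$. That total is less than $c(D(v,W))$, contradicting (3).

Each route is a walk in $G$. Delete closed subwalks to obtain a path $P'_i$; by the invariant, player $i$ paid nothing on them. Let her prices be her payments on $P'_i$ and full elsewhere. Every used edge has a copy that is paid for by players who retain it, so (b) holds.

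For (a), let $\pi(u)$ be her payment along $P'_i$ up to $u$. Split any $t_i$–$s$ path at the vertices of $P'_i$. A segment from $w$ to $u$ is either an edge of $P'_i$ or has full prices throughout. In both cases its price is at least $\pi(u)-\pi(w)$. Summing over the segments proves (a), and Lemma 1 applies with $\Phi(x)=c(F)$. ∎

A *top part* of a forest is obtained by choosing a frontier below each child of a root and discarding everything underneath. The frontier nodes become its terminals.

**Lemma 9.** *Local optimality is preserved by:*

*(i) placing further terminals on existing nodes;*

*(ii) passing to a top part;*

*(iii) attaching a locally optimal $R'$-forest $K$ by its roots to a locally optimal $R$-forest $Z$, where $R'$ is the set of vertices occurring in $Z$.*

*Proof.* Operations (i) and (ii) create no new pairs $(v,W)$. In (iii), if $v\notin Z$, then attaching can only shrink $A(v)$. If $v\in Z$, then $W$ splits into a frontier below $v$ in $Z$ and frontiers below children of roots of $K$. The set $D(v,W)$ splits accordingly. Add the corresponding inequalities (3) and use $A(v)\subseteq R'$. ∎

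**Lemma 10.** *An $R$-forest $F$ with $k$ terminals can be turned into a locally optimal $R$-forest for the same terminals, of no greater cost, in time $(k|V|)^{O(\log k)}$ times a polynomial in the input size.*

*Proof.* Each terminal $t_i$ has a radius $r_i$, a *ball* $\{u:\operatorname{dist}(t_i,u)\le r_i\}$, and a *token*. The tokens are the terminals of an $R$-forest $H$, and token $i$ sits on a node $z_i$ in its ball. We maintain
$$c(H)+\sum_i r_i\le c(F),\tag{4}$$
starting from $H=F$ and $r=0$. Non-root leaves without tokens are always deleted.

To *lift* token $i$, move it to a root nearest to $t_i$ if its ball meets $R$. Otherwise, move it to the highest node of its route that lies in its ball. A token in such a position is *high*.

We work in rounds of two steps. Every round except the last adds a vertex to some ball.

*Step 1: make $H$ locally optimal with all tokens high.* We grow a locally optimal subforest $Z$ of $H$ whose terminals are *fixed* high tokens. At first, $Z$ consists of the roots and no token is fixed.

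Let $R'$ be the set of vertices occurring in $Z$. Put each unfixed token whose ball meets $R'$ on a node of $Z$ in its ball, lift it, and fix it. Lift all other unfixed tokens. There are three cases.

- All tokens are fixed. Then $H=Z$, and the step is complete.
- A leaf outside $Z$ carries exactly one token $i$. Move the token to the parent, delete the arc, and add its cost to $r_i$. This preserves (4). Since the token was high, its ball gains a vertex, and the round ends.
- Otherwise, every leaf outside $Z$ carries at least two tokens. The arcs outside $Z$ form an $R'$-forest, and its top part down to the first tokens has at most $k/2$ terminals. Recursively replace this top part by a locally optimal $R'$-forest $K$, keeping the tokens and subtrees attached to its terminals. Lift the unfixed tokens again.

In the third case, every terminal of $K$ now has a token at or above it. That token is outside $Z$, because its ball misses $R'$. So the part of $K$ down to the first tokens is a top part of $K$. Add it to $Z$ and fix the tokens on its leaves. By Lemma 9, $Z$ remains locally optimal. Repeat with the new $Z$; each repetition fixes another token.

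*Step 2: reconnect the terminals.* Attach to each $z_i$ a new copy $Q_i$ of a shortest $t_i$–$z_i$ path. This gives an $R$-forest $F'$ for the original terminals, and $c(F')\le c(F)$ by (4). If $F'$ is locally optimal, return it. Otherwise, let $(v,W)$ violate (3).

First, $v$ lies in $H$. Indeed, a violation with $v$ on $Q_i-z_i$ would give a shortcut to some $u\in A(v)$. Since $Q_i$ is a shortest path, $u$ is not a later vertex of $Q_i$. So $u$ is a root or an ancestor of $z_i$, and it is closer to $t_i$ than $z_i$ is. This is impossible for a high token.

Second, $W\not\subseteq H$. Otherwise no node with a token was replaced in forming $W$, and $(v,W)$ would violate (3) in $H$.

Delete $D(v,W)$ from $F'$ and join each $w\in W$ to $A(v)$ by a shortest path. This lowers the cost. If $w$ lies on $Q_i-z_i$, we obtain a new route from $t_i$ through $w$ to some $u\in A(v)$. Let this route replace $Q_i$, put token $i$ on $u$, and let $r_i$ be the length of the route. Since $u\in A(z_i)$ and the token was high, its ball gains a vertex. Removing all routes $Q_j$ leaves the new $H$. The cost of $F'$ fell and no difference $r_j-c(Q_j)$ grew, so (4) persists. The round ends.

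*Running time.* There are at most $k|V|+1$ rounds. Each makes at most $k$ recursive calls with at most $k/2$ terminals. The whole recursion therefore has $(k|V|)^{O(\log k)}$ rounds when $k\ge2$; for $k=1$ there are no calls. Apart from its calls, a round creates $O(k|V|)$ nodes and takes time polynomial in the current size. ∎

*Proof of Theorem 7.* (1) The union of the paths of $P$ contains a tree $T$ that connects all terminals to $s$. Apply Lemma 10 to $T$, and then Lemma 8.

(2) We use the construction of Borchers and Du [3]. Given an integer $q\ge1$ and an undirected tree $T$ connecting a terminal set $Y$, it produces in polynomial time trees $T_1,\dots,T_p$ of total cost at most $(1+1/q)\,c(T)$. Each $T_j$ connects a set $Y_j\subseteq Y$ of at most $2^q$ terminals, and the sets $Y_j$ form a connected hypergraph on $Y$.

Take $q=\lceil1/\varepsilon\rceil$ and $Y=\{s,t_1,\dots,t_n\}$. Order the sets so that $s\in Y_1$ and each later set meets an earlier one. Start with $Z=\{s\}$. For each $j$, direct $T_j$ towards a member of $Y_j$ that already occurs in $Z$. Apply Lemma 10 with the vertices of $Z$ as roots, and attach the result to $Z$. Each call takes polynomial time because $q$ is fixed. The final forest is locally optimal by Lemma 9, and Lemma 8 completes the proof. ∎
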